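\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pa}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{How Many Providers Make a Network Competitive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a network investment game, providers install bandwidth, users form a Wardrop equilibrium, and the revenue of each edge is split in proportion to the investments. The efficiency of these games has been analyzed for a single commodity, series-parallel graphs and two families of demand functions. We determine it for arbitrary networks, any number of commodities and all bounded demand functions. Suppose that no user is willing to pay more than $H$ times the cost of the cheapest edge. We show that, as $H\to\infty$,
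\[(1+o(1))\,\frac{(1+\varepsilon)^2}{2\varepsilon}\,\ln H\]
providers are necessary and sufficient to guarantee that every equilibrium has at least the welfare of a perfectly competitive market whose prices are higher by a factor $1+\varepsilon$. The size of the network plays no role. We obtain the corresponding sharp threshold for price functions of every degree, and tight bounds on the price of anarchy. Below the threshold competition can be harmful: two providers can be exponentially worse than a monopolist. The same method shows that private investment financed by marginal-cost tolls approaches the social optimum at rate $O(\log n/n)$ in the number $n$ of investors, on every road network with polynomial latencies.
\end{abstract}

\section{Introduction}
Cloud computing is commonly billed by the time that a job occupies a machine. A provider that installs too little bandwidth therefore collects more per job, and one has to rely on competition to keep services fast. Schmand, Schr\"oder and Skopalik~\cite{SSS} introduced network investment games in order to find out how well this works. Providers first invest in the edges of a graph, which represent services. Users then buy cheapest paths, at prices that increase with the load and decrease with the installed bandwidth.

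If all users share one source and one sink in a series-parallel graph, the game reduces to a single edge, and its price of anarchy is less than $2$ for constant and for isoelastic reservation functions~\cite{SSS}. That paper asks for a bound that does not depend on the class of reservation functions, and it points out that its analysis says little about other graphs. Moreover, actual users have different tasks. A service that completes the bundle of one user may replace part of the bundle of another, so an investment aimed at one group of users changes the prices, and the investor's revenue, throughout the network. No reduction to a single edge is available in this situation.

We address the underlying question in this generality. Does competition among sufficiently many providers make every such market efficient? If so, how many providers are needed, and does their number have to grow with the network?

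\subsection{Contribution}
We allow any number of user classes, each with its own feasible bundles and its own bounded reservation function, and prices that grow with the $d$-th power of the load. The prices of~\cite{SSS} have $d=1$. Let $H$ be the largest reservation value, measured in units of the cheapest edge. Let $S_\lambda$ be the users' surplus if every edge is sold at $\lambda$ times its break-even price. Then $S_1$ is the welfare under perfect competition, and $S_{1+\varepsilon}$ is the welfare under perfect competition with a slightly more expensive technology.

Our main result, Theorem~\ref{thm:main}, bounds the loss of all users together by the profit of any \emph{single} provider. It implies that in every equilibrium, and for every provider $i$ and $\varepsilon\in(0,1]$,
\[
S_{1+\varepsilon}-\text{users' surplus}\;\le\;\frac{3d}{\varepsilon}\ln\Big(\frac{3H}{\varepsilon}\Big)\cdot\text{profit of provider } i .
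\]
This holds for pure, mixed and correlated equilibria, and a mixed equilibrium always exists. Hence a number of providers that depends only on $d$, $\varepsilon$ and $H$ guarantees welfare $S_{1+\varepsilon}$. For $d=1$, it also follows that the constant $2$ of~\cite{SSS} bounds the price of anarchy of every market in the limit of many providers.

In Section~\ref{sec:lower}, we show that Theorem~\ref{thm:main} is optimal, including its leading constant. For an explicit function $K_d$ with $K_1(\varepsilon)=(1+\varepsilon)^2/(2\varepsilon)$, the number of providers needed is $(1+o(1))K_d(\varepsilon)\ln H$. Among the markets in which a markup of $\varepsilon$ destroys at most half of the surplus, the worst price of anarchy with $n\ge2$ providers is
\[\Theta\Big(1+\frac{d\log H}{\varepsilon n}\Big),\]
provided that $\varepsilon\le1/16$ and $H\ge(n/\varepsilon)^4$. The lower bounds use pure equilibria in graphs with unit costs, in which the routes of every class form a series-parallel network. In these equilibria providers invest in routes that are not shortest, so the structure theorem of~\cite{SSS} does not extend to several commodities. The construction also shows that a little competition can be much worse than none. With unit costs and integral reservation values, a monopoly has price of anarchy $O(\log H)$, whereas a duopoly can have price of anarchy $\Omega(H)$. For coarse correlated equilibria we show that no bound exists.

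In Section~\ref{sec:tolls}, we apply the main theorem to roads that are financed by marginal-cost tolls. There perfect competition is socially optimal, and the price of anarchy tends to $1$.

\subsection{Related work}
The closest work is~\cite{SSS}, whose model we use. Other models of oligopolies with Wardrop users let firms choose tolls~\cite{AO,EFG}, or tolls and capacities~\cite{JWV,HS}. These papers treat parallel links, each with its own owner. Engel et al.~\cite{EFG} show that tolls become optimal when the demand and the number of parallel roads grow at the same rate. Verhoef~\cite{Ver} studies the entry of private roads under parallel and serial competition. Here every provider may invest anywhere in an arbitrary network.

Our upper bound is a quantitative limit theorem in the tradition of Cournot. For one good, convergence to perfect competition is classical~\cite{Nov}, and the loss with finitely many firms is well understood~\cite{AR,TX,CS}. The worst demand curves are of equal-revenue type~\cite{KS,CS}, and we use such a curve as one ingredient of our lower bound. With several goods, convergence can fail because of discontinuous market-clearing prices or complementarities~\cite{Rob,Hart,Mak}. Feldman et al.~\cite{FILRS} and Cole and Tao~\cite{CT} show that certain auctions with many strategic buyers become efficient if supply or demand is uncertain. In our game the sellers are strategic, and the necessary regularity comes from congestion. We are not aware of an earlier bound for capacity competition that is uniform over networks and demand curves. The comparison with a handicapped benchmark follows Roughgarden and Tardos~\cite{RT}.

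Two known techniques enter the upper bound. One is the convex duality behind Wardrop equilibria~\cite{BMW}. The other is the argument that a monopolist who tries all scalings of a price vector earns a logarithmic fraction of the buyers' surplus. It appears in Balcan et al.~\cite{BBM} and Briest et al.~\cite{BHK} for uniform prices, in Chawla et al.~\cite{CTT} for general prices, and in Chawla et al.~\cite{CRTT} with production costs. Lemma~\ref{lem:shrink} adapts it to a provider who chooses quantities against random opponents. In an oligopoly this argument does not bound the users' loss, because lower prices also transfer revenue from the rivals to the users. Lemma~\ref{lem:users} bounds this transfer, and our lower bound shows that it can be the dominant term.

\section{Preliminaries}\label{sec:pre}
A \emph{network investment game} consists of a finite set $E$ of edges with costs $\kappa_e>0$, a real degree $d\ge1$, a set $N=\{1,\dots,n\}$ of providers, and finitely many classes of users. Class $j$ has a finite mass $\mu_j$, a non-empty family $\Pa_j$ of non-empty bundles $P\subseteq E$, and a bounded non-increasing reservation function $u_j:[0,\mu_j]\to\R_+$. We write $\omega$ for an infinitesimal user, and $R_\omega$ and $\Pa_\omega$ for its reservation value and its bundles. The game has \emph{range} $H\ge1$ if $R_\omega\le H\kappa_e$ for all $\omega$ and $e$.

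We call the game a \emph{unit graph game} if $E$ is the edge set of a directed graph, $\kappa_e=1$ for all $e$, and $\Pa_j$ is the set of all $s_j$-$t_j$ paths. The setting of~\cite{SSS} is that of one class in a series-parallel graph with unit costs and $d=1$.

\textbf{The Providers' Strategies.}
Provider $i$ installs bandwidth $b_{i,e}\ge0$ on edge $e$ and pays $\kappa_eb_{i,e}$ for it. Let $b_e=\sum_ib_{i,e}$. If $b_e>0$ and the edge carries flow $f_e$, its price is
\[p_e=\kappa_e\,(f_e/b_e)^d .\]
Edges with $b_e=0$ cannot be used. Taking the same coefficient for price and cost only fixes the unit of bandwidth on $e$.

\textbf{The Users' Actions.}
For a price vector $q$, let $q(P)=\sum_{e\in P}q_e$. A user either buys a bundle or abstains, and we regard abstaining as an option of cost $R_\omega$. The cost of user $\omega$ and the surplus of all users are
\[k_\omega(q)=\min\Big\{R_\omega,\min_{P\in\Pa_\omega}q(P)\Big\},\qquad S(q)=\int\big(R_\omega-k_\omega(q)\big)\,d\omega .\]
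The function $S$ is non-negative, continuous, convex and non-increasing. In a \emph{Wardrop equilibrium}, every user takes a cheapest option at the prices induced by the flow. Such an equilibrium exists~\cite{BMW}, and we will see that its price vector $p(b)$ is unique. We set $p_e(b)=H\kappa_e$ if $b_e=0$. No user gains from a bundle containing an edge at this price, so the users' choices remain optimal. Thus $p(b)$ always lies in the box $\mathcal B=\prod_e[0,H\kappa_e]$.

\textbf{The Providers' Profits.}
The revenue $f_ep_e$ of an edge is divided in proportion to the investments. Let $\theta=1+1/d$. A unit of bandwidth on $e$ earns $\psi_e(p_e)$, where $\psi_e(p)=\kappa_e(p/\kappa_e)^{\theta}$. It breaks even at the price $\kappa_e$, and the profit of provider $i$ is
\begin{equation}\label{eq:profit}
\pi_i(b)=\sum_{e\in E}b_{i,e}\big(\psi_e(p_e(b))-\psi_e(\kappa_e)\big).
\end{equation}
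Our upper bounds use only~\eqref{eq:profit} and the following properties, which hold with $\gamma=\theta$.
\begin{itemize}
\item[(A)] $\psi_e$ is convex, non-decreasing, continuously differentiable, and strictly convex where it is positive. Moreover, $\psi_e(0)=0<\psi_e(\kappa_e)$, and flows and prices are related by $b_e\psi_e'(p_e)=\theta f_e$.
\item[(B)] $\psi_e'(xp)\le x^{1/d}\psi_e'(p)$ for all $p\ge0$ and $x\in[0,1]$.
\item[(C)] $\psi_e'(\kappa_e+\lambda s)\le\lambda^{\gamma-1}\psi_e'(\kappa_e+s)$ for all $s\ge0$ and $\lambda\ge1$.
\end{itemize}
By (A), the total profit made on an edge satisfies
\begin{equation}\label{eq:edge}
b_e\big(\psi_e(p_e)-\psi_e(\kappa_e)\big)\le\theta f_e(p_e-\kappa_e).
\end{equation}

A \emph{pure equilibrium} is an investment matrix in which every $b_i$ is a best response to $b_{-i}$. These are the subgame perfect Nash equilibria of~\cite{SSS}. A \emph{correlated equilibrium} is a random matrix $b$ such that, for every $i$ and almost surely, $b_i$ is a best response to the conditional distribution of $b_{-i}$ given $b_i$. This includes pure and mixed equilibria. A best response has non-negative expected profit, and thus costs at most $V=\int R_\omega\,d\omega$. Equilibrium investments are therefore bounded.

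\textbf{The Social Welfare} is $SW(b)=S(p(b))+\sum_i\pi_i(b)$, which equals the value of the served users minus the investment costs. Let $\OPT=\sup_bSW(b)$. The \emph{price of anarchy} $PoA$ is the supremum of $\OPT/\Ex[SW(b)]$ over all correlated equilibria, where $0/0=1$. Finally, let $S_\lambda=S(\lambda\kappa)$.

We describe the prices by a potential. For a vector $b\in\R_+^E$ of total investments, let
\[F_b(q)=\theta S(q)+\sum_{e\in E}b_e\psi_e(q_e),\qquad U(b)=\min_{q\in\mathcal B}F_b(q).\]
Fix a Wardrop equilibrium for $b$. Let $\rho_\omega(q)\ge0$ be the cost, at prices $q$, of the option that $\omega$ takes in this equilibrium, minus $k_\omega(q)$. Let $D_e(q,p)=\psi_e(q)-\psi_e(p)-\psi_e'(p)(q-p)\ge0$. The next two propositions are proven in the appendix.

\begin{proposition}\label{prop:pot}
\mbox{}
\begin{enumerate}
\item[(i)] If $p$ is the price vector of a Wardrop equilibrium for $b$, then for all $q\in\mathcal B$,
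\[F_b(q)-F_b(p)=\theta\int\rho_\omega(q)\,d\omega+\sum_{e\in E}b_eD_e(q_e,p_e).\]
In particular, $F_b(p)=U(b)$.
\item[(ii)] The vector $p=p(b)$ is unique. Where $b_e>0$, the price $p_e(b)$ is continuous in $b$, and $\partial U/\partial b_e=\psi_e(p_e(b))$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:opt}
Every network investment game has a mixed equilibrium, and $S_1\le\OPT\le\theta S_1$.
\end{proposition}

\section{Efficiency of Equilibria}\label{sec:upper}
In this section, we bound the users' loss by the profit of one provider. For $x\in[0,1]$ and $\varepsilon>0$, define
\[h_d(x)=\int_x^1\big(1-s^{1/d}\big)\,ds,\qquad K_d(\varepsilon)=\sup_{0\le x<1}\frac{1-(1+\varepsilon)x}{h_d(x)} .\]
We have $h_d(0)=1/(d+1)$ and $h_d(x)\ge(1-x)^2/(2d)$, with equality for $d=1$. For $\varepsilon\le1$, the ratio $(1-(1+\varepsilon)x)/(1-x)^2$ is largest at $x=(1-\varepsilon)/(1+\varepsilon)$. Hence
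\begin{equation}\label{eq:K}
d+1\le K_d(\varepsilon)\le d\cdot\frac{(1+\varepsilon)^2}{2\varepsilon}\qquad\text{for }0<\varepsilon\le1,
\end{equation}
and the upper bound is an equality for $d=1$. As a finite supremum of affine functions, $K_d$ is convex and continuous on $(0,\infty)$.

\begin{theorem}\label{thm:main}
Consider a network investment game of range $H$, and let $\varepsilon\in(0,1]$ and $\eta\in(0,1)$. In every correlated equilibrium and for every provider $i$,
\[S_{(1+\varepsilon)(1+\eta)}\;\le\;\Ex[S(p(b))]+K_d(\varepsilon)\ln\Big(\frac H\eta\Big)\cdot\Ex[\pi_i(b)].\]
\end{theorem}

The proof rests on two lemmas. In the first, provider $i$ considers investments that shrink the expected margins $\psi_e(p_e)-\psi_e(\kappa_e)$ by a common factor. Negative margins are shrunk as well, which is needed because a provider may subsidize one edge in order to earn more on another. If none of these deviations is very profitable, then some nearly competitive price vector almost minimizes the potential.

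\begin{lemma}\label{lem:shrink}
Let $o$ be a bounded random vector in $\R_+^E$, the total investment of the other providers. Let
\[\Pi(y)=\sum_{e\in E}y_e\big(\Ex[\psi_e(p_e(o+y))]-\psi_e(\kappa_e)\big)\]
be the expected profit of the strategy $y\in\R^E_+$. Suppose that $\Pi(y)\le\bar\pi$ for all $y$, let $y^0$ satisfy $\Pi(y^0)\ge0$, and put $p=p(o+y^0)$. Then for all $\eta\in(0,1)$ and $\delta>0$ there is a random vector $q=q(o)\in\mathcal B$ with $\Ex[q]\le(1+\eta)\kappa$ and
\[\Ex\big[F_{o+y^0}(q)-F_{o+y^0}(p)\big]\le\Ex\big[F_o(q)-F_o(p)\big]\le\gamma\bar\pi\ln(H/\eta)+\delta .\]
\end{lemma}

The second lemma says that users cannot be much better off at an approximate minimizer of the potential than at the true prices. It is proven one edge at a time, which is why the network does not appear in the bound.

\begin{lemma}\label{lem:users}
For all $b\in\R_+^E$, $q\in\mathcal B$ and $\varepsilon\in(0,1]$, the prices $p=p(b)$ satisfy
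\[\int\big(k_\omega(p)-(1+\varepsilon)k_\omega(q)\big)_+\,d\omega\;\le\;\frac{K_d(\varepsilon)}{\theta}\big(F_b(q)-F_b(p)\big).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove the inequality conditionally on $b_i$. So assume that $b_i$ is a fixed best response to the random vector $o=\sum_{j\ne i}b_j$. We apply Lemma~\ref{lem:shrink} with $y^0=b_i$ and $\bar\pi=\Ex[\pi_i(b)]$, and obtain a random price vector $q$. Let $\lambda=(1+\varepsilon)(1+\eta)$. We claim that every user satisfies
\[\Ex[k_\omega(p)]-k_\omega(\lambda\kappa)\le\Ex\Big[\big(k_\omega(p)-(1+\varepsilon)k_\omega(q)\big)_+\Big].\]
If $k_\omega(\lambda\kappa)=R_\omega$, the left-hand side is not positive. Otherwise there is a bundle $P\in\Pa_\omega$ with
\[k_\omega(\lambda\kappa)=\lambda\kappa(P)\ge(1+\varepsilon)\Ex[q(P)]\ge(1+\varepsilon)\Ex[k_\omega(q)],\]
and the claim follows as well. We integrate over all users and apply Lemmas~\ref{lem:users} and~\ref{lem:shrink}. This gives
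\begin{equation}\label{eq:general}
S_\lambda-\Ex[S(p)]\le\frac{K_d(\varepsilon)}{\theta}\big(\gamma\bar\pi\ln(H/\eta)+\delta\big).
\end{equation}
Since $\gamma=\theta$ and $\delta>0$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}
The proof uses nothing about the costs or the behavior of the other providers. If providers have different investment costs, Theorem~\ref{thm:main} therefore holds for each of them, with $\kappa$ replaced by that provider's break-even prices. Similarly, suppose that entering the market has a fixed cost $\phi$ and that some potential provider prefers to stay out. Taking $y^0=0$ and $\bar\pi=\phi$ shows that the users' surplus is at least $S_{(1+\varepsilon)(1+\eta)}-K_d(\varepsilon)\ln(H/\eta)\,\phi$, however large the market is.
\end{remark}

In order to pass to the price of anarchy, we need to compare $S_{1+\varepsilon}$ with $S_1$.

\begin{definition}
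A game has \emph{margin} $\varepsilon$ if $S_{1+\varepsilon}\ge S_1/2$. Its \emph{turnover} $T$ is the total payment, at the prices $\kappa$, of the users who have positive surplus at these prices.
\end{definition}

By continuity, every game has some positive margin. Users can keep their bundles when all prices rise, so $S_{1+\varepsilon}\ge S_1-\varepsilon T$.

\begin{corollary}\label{cor:poa}
Consider a game of range $H$. Let $\varepsilon\in(0,1]$ and $n_0=\frac{3d}{\varepsilon}\ln\frac{3H}{\varepsilon}$.
\begin{enumerate}
\item[(i)] Every correlated equilibrium satisfies $\Ex[SW(b)]\ge\min\{1,n/n_0\}\cdot S_{1+\varepsilon}$.
\item[(ii)] If the game has margin $\varepsilon$, then $PoA\le2\theta\max\{1,n_0/n\}$.
\item[(iii)] If $n\ge\max\{3,3d\ln(nH)\}$, then every correlated equilibrium satisfies
\[\Ex[SW(b)]\ge S_1-\frac{3d\ln(nH)}{n}\,T.\]
In particular, $\limsup_{n\to\infty}PoA\le1+1/d$ in every market.
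\end{enumerate}
\end{corollary}
\begin{proof}
We apply Theorem~\ref{thm:main} with the parameters $\varepsilon/2$ and $\varepsilon/3$. Here $(1+\varepsilon/2)(1+\varepsilon/3)\le1+\varepsilon$, and $K_d(\varepsilon/2)\le3d/\varepsilon$ by~\eqref{eq:K}. Averaging over the providers gives
\[S_{1+\varepsilon}\le\Ex[S(p(b))]+\frac{n_0}{n}\sum_{i\in N}\Ex[\pi_i(b)].\]
Both terms are non-negative, which proves (i). Part (ii) follows with Proposition~\ref{prop:opt}. For (iii), take $\varepsilon=3d\ln(nH)/n$. Then $3H/\varepsilon\le nH$, and hence $n_0\le n$.
\end{proof}

For $d=1$, the limit $2$ is best possible. On a single edge with a common reservation value $R>1$, the price of anarchy of pure equilibria tends to $1+1/R$~\cite{SSS}.

\section{Matching Lower Bounds}\label{sec:lower}
We now show that neither the logarithm nor the constant $K_d(\varepsilon)$ can be improved. Let $n^*(d,\varepsilon,H)$ be the least integer such that, in every game of degree $d$ and range $H$ with at least that many providers, every correlated equilibrium has expected welfare at least $S_{1+\varepsilon}$.

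\begin{theorem}\label{thm:threshold}
For all $d\ge1$ and $\varepsilon\in(0,1]$,
\[n^*(d,\varepsilon,H)=(1+o(1))\,K_d(\varepsilon)\ln H\qquad\text{as }H\to\infty.\]
The same holds if only pure equilibria of unit graph games are considered.
\end{theorem}

\textbf{The Network.}
Fix integers $n\ge r\ge2$, $a\ge2$, $J\ge1$ and $g$ with $a\le g<ra$. Put
\[x=\frac{g-a}{(r-1)a},\qquad\pi^*=ra\,h_d(x),\qquad Z=raJ,\qquad Q=4rZ,\qquad\zeta_0=\Big(1+\frac1n\Big)^{1/d}.\]
There are \emph{main classes} $0,1,\dots,J$, each with its own source $s_j$ and sink $t_j$. All users of class $j$ have the same reservation value $R_j$, where
\[R_0=(n+1)Q,\quad\mu_0=\frac{\pi^*}{Q(\zeta_0^d-\zeta_0^{-1})},\qquad R_j=raj,\quad\mu_j=\frac1{j(j+1)}\quad(j\ge1).\]
Note that $\pi^*\ge\mu_0Q/n$. Let $B=\sum_{j=0}^J\mu_j$. Some edges are called \emph{pinned}. The graph consists of the following parts, in which all paths have their own inner vertices.
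\begin{itemize}
\item There is one \emph{central edge} $(v,w)$. For each $j\ge0$, a pinned path leads from $s_j$ to $v$, and a pinned edge leads from $w$ to $t_j$. Together with $(v,w)$ they form the \emph{central route} of class $j$. It has $nQ$ pinned edges for $j=0$, and $gj$ pinned edges for $j\ge1$.
\item Class $0$ also has a \emph{direct path} of $nQ$ edges from $s_0$ to $t_0$.
\item Each class $j\ge1$ also has a series composition of $r$ \emph{stages} from $s_j$ to $t_j$. A stage consists of two parallel paths with $aj$ edges each, a \emph{segment} and a pinned \emph{bypass}.
\end{itemize}
Every pinned edge is the only path between its endpoints. It has a \emph{local class} of mass $nB$ and reservation value $1$ that travels between these endpoints. This defines a unit graph game of range $R_0=4(n+1)r^2aJ$.

\textbf{The Investments.}
In the matrix $b^*$, every provider invests $B$ in each pinned edge and $\mu_0/(n\zeta_0)$ in each edge of the direct path. For $i\le r$ and $j\geq 1$, provider $i$ alone invests $\mu_j$ in each edge of the $i$-th segment of class $j$. Nobody invests in the central edge.

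\begin{lemma}\label{lem:example}
The matrix $b^*$ is a pure equilibrium with $SW(b^*)=n\pi^*$.
\end{lemma}

The proof is in the appendix, and the idea is as follows. The central edge would be useful to all classes $j\ge1$, but three things stop a provider from building it. First, when users leave the stages, the prices of the rivals' segments fall, so she attracts only a small part of each class. She cannot prevent this by closing her own segment, since it has a bypass. Second, the local classes fix the prices of the pinned edges, so she must charge the same markup to classes whose savings range over $\ln J$ scales. Third, a cheap central edge destroys most of her profit from class $0$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For the upper bound, let $0<\varepsilon'<\varepsilon$ and define $\eta$ by $(1+\varepsilon')(1+\eta)=1+\varepsilon$. Averaging Theorem~\ref{thm:main} over the providers shows that $K_d(\varepsilon')\ln(H/\eta)$ providers suffice. Since $K_d$ is continuous, $\limsup n^*/\ln H\le K_d(\varepsilon)$.

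For the lower bound, let $0<K<K_d(\varepsilon)$. Choose a rational $x\in[0,1)$ and an integer $r\ge2$ such that
\[K':=\frac{1-(1+\varepsilon)\big(x+(1-x)/r\big)}{h_d(x)}>K .\]
Choose $a\ge2$ such that $g=a+(r-1)ax$ is an integer. Then $ra-(1+\varepsilon)g=K'\pi^*$. For large $H$, let $n=\lfloor K\ln H\rfloor\ge r$ and $J=\lfloor H/(4(n+1)r^2a)\rfloor$. The resulting game has range $H$, and $\ln J=(1-o(1))\ln H$. The central route of class $j\ge1$ has $gj+1$ edges, so
\[S_{1+\varepsilon}\ge\sum_{j=1}^J\frac{raj-(1+\varepsilon)(gj+1)}{j(j+1)}\ge K'\pi^*\ln(J/2)-2 .\]
As $\pi^*$ does not depend on $H$, this exceeds $n\pi^*=SW(b^*)$ for large $H$. Hence $n^*>K\ln H$.
\end{proof}

The same games determine the order of the price of anarchy for every number of providers.

\begin{theorem}\label{thm:poa}
Let $n\ge2$, $d\ge1$, $0<\varepsilon\le1/16$ and $H\ge(n/\varepsilon)^4$. The supremum of the price of anarchy over all games with $n$ providers, degree $d$, range $H$ and margin $\varepsilon$ is
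\[\Theta\Big(1+\frac{d\ln H}{\varepsilon n}\Big),\]
with absolute constants.
\end{theorem}
\begin{proof}
The upper bound is Corollary~\ref{cor:poa}(ii). For the lower bound, we may assume that $d\ln H\ge256\,\varepsilon n$, since the price of anarchy is at least $1$. Take $r=2$, $a=\lfloor1/\varepsilon\rfloor\ge16$, $g=2a-8$ and $J=\lfloor H/(16(n+1)a)\rfloor$. The assumptions give $H\ge2^{20}$ and $J\ge\sqrt H$. We have $x=1-8/a\ge1/2$, and $1-s^{1/d}\le2(1-s)/d$ for $s\in[1/2,1]$. Therefore
\begin{equation}\label{eq:small}
\pi^*=2a\,h_d(x)\le\frac{2a(1-x)^2}{d}=\frac{128}{da},
\end{equation}
and $SW(b^*)\le256\,\varepsilon n/d$.

A user of class $j\ge1$ has surplus $8j-1$ at the prices $\kappa$. At the prices $(1+\varepsilon)\kappa$, the surplus is at least $8j-1-2\varepsilon aj\ge6j-1$. Thus $S_{1+\varepsilon}\ge5\ln(J/2)\ge2\ln H$, and
\[PoA\ge\frac{S_{1+\varepsilon}}{SW(b^*)}\ge\frac{d\ln H}{128\,\varepsilon n}\ge2 .\]
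It remains to check the margin. The local classes contribute nothing to $S_1$, class $0$ contributes $\mu_0Q\le SW(b^*)\le\frac12S_{1+\varepsilon}$, and the other classes contribute at most $\frac75S_{1+\varepsilon}$. So $S_1\le2S_{1+\varepsilon}$.
\end{proof}

The factor $d/\varepsilon$ is caused by the bandwidth of rivals, and a monopolist has none. This leads to an exponential gap between one and two providers.

\begin{corollary}\label{cor:duo}
Consider unit graph games with integral reservation values at most $H$, where $H\ge768$. For $n=1$, every such game has $PoA\le4\ln(2H^2)$. For $n=2$, there is such a game with a pure equilibrium $b^*$ and $\OPT/SW(b^*)=\Omega(dH)$.
\end{corollary}
\begin{proof}
By integrality, these games have margin $\eta=1/(2H)$. For $n=1$, we apply Lemma~\ref{lem:shrink} with $o=0$, so that $F_o=\theta S$. For every profit-maximizing $b$, we get
\[S_{1+\eta}\le S(p(b))+\ln(2H^2)\,\pi_1(b)\le\ln(2H^2)\,SW(b),\]
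and $\OPT\le2S_1\le4S_{1+\eta}$. For $n=2$, take $r=2$, $J=1$, $a=\lfloor H/48\rfloor$ and $g=2a-8$. Then $\OPT\ge S_1\ge7/2$, and $SW(b^*)\le256/(da)$ by~\eqref{eq:small}.
\end{proof}

The deviations in Lemma~\ref{lem:shrink} depend on the provider's own investment, and this cannot be avoided. In a \emph{coarse correlated equilibrium}, it is only required that no provider gains by switching to a fixed strategy. The following example is given in the appendix.

\begin{proposition}\label{prop:cce}
For all $n\ge2$, $d\ge1$ and $\delta>0$, there is a game of range $3n$ with $S_2=1$ that has a coarse correlated equilibrium of welfare at most $\delta$.
\end{proposition}

\section{Marginal-Cost Tolls}\label{sec:tolls}
We turn to a variant in which congestion wastes the users' time. Edge $e$ is a road with latency $\ell_e(z)$, where $z=f_e/b_e$. Each $\ell_e$ is a non-constant polynomial of degree at most $d$ with non-negative coefficients, so free-flow travel times and different degrees are allowed. A unit of capacity has an arbitrary positive cost that depends on $e$. Users pay the marginal-cost toll $z\ell_e'(z)$ and choose their routes according to the full price $c_e(z)=\ell_e(z)+z\ell_e'(z)$. The toll revenue is divided in proportion to the investments. The social welfare is the value of the served users minus their travel time and the investment costs, which again equals the users' surplus plus the profits.

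By the self-financing theorem of Mohring and Harwitz~\cite{MH}, the tolls exactly pay for the socially optimal capacities. Price-taking investors would thus be willing to build the optimal network. We show that strategic investors come close to it. Let
\[\psi_e(p)=\max_{z\ge0}\big(pz-z\ell_e(z)\big),\]
and let $\kappa_e$ be the price at which $\psi_e$ equals the unit cost of capacity. The range $H$ and the turnover $T$ are defined from these prices as before.

\begin{theorem}\label{thm:tolls}
With marginal-cost tolls, a mixed equilibrium exists. If $n\ge\max\{3,6d\ln(nH)\}$, then every correlated equilibrium satisfies
\[\Ex[SW(b)]\ge\OPT-\frac{6d\ln(nH)}{n}\,T .\]
\end{theorem}
\begin{proof}
The function $\psi_e$ vanishes on $[0,c_e(0)]$. At $p=c_e(z)$, it has derivative $z$ and value $z^2\ell_e'(z)$, which is the toll revenue per unit of capacity. So~\eqref{eq:profit} holds, and (A) holds with $\theta=1$. Property (B) follows from $c_e(x^{1/d}z)\ge x\,c_e(z)$ for $x\in[0,1]$. Since $c_e$ is convex and increasing, $\psi_e'$ is concave and non-negative on $[\kappa_e,\infty)$, which gives (C) with $\gamma=2$.

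Hence Propositions~\ref{prop:pot} and~\ref{prop:opt} and Lemmas~\ref{lem:shrink} and~\ref{lem:users} apply. In particular, a mixed equilibrium exists and $\OPT=S_1$. By~\eqref{eq:general}, Theorem~\ref{thm:main} holds with $2K_d$ in place of $K_d$, and so Corollary~\ref{cor:poa}(i) holds with $2n_0$ in place of $n_0$. For $\varepsilon=6d\ln(nH)/n$ we have $2n_0\le n$, and thus $\Ex[SW(b)]\ge S_{1+\varepsilon}\ge S_1-\varepsilon T$.
\end{proof}

\section{Conclusion}
We determined how many providers are needed before a network investment game behaves like a competitive market. The number is proportional to the logarithm of the range of reservation values, with a constant that we computed exactly, and it is independent of the network and of the shape of the demand. With fewer providers, the sunk investments of rivals can protect inefficient routes, and the outcome can be far worse than under a monopoly.

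Some questions remain. We proved the existence of mixed equilibria, but we do not know which multi-commodity games have pure ones. Our lower bounds concern the worst equilibrium, and the price of stability could be much smaller. Finally, for time-based prices we assumed a common degree on all edges. It would be interesting to remove this assumption, as we did for marginal-cost tolls.

\appendix
\section{Omitted Proofs}
\section*{Preliminaries}

\begin{proof}[Proof of Proposition~\ref{prop:pot}]
(i) If $\omega$ buys the bundle $P$, then $k_\omega(p)-k_\omega(q)=\rho_\omega(q)+p(P)-q(P)$. If $\omega$ abstains, then $k_\omega(p)-k_\omega(q)=\rho_\omega(q)$. Integrating over the users yields
\begin{equation}\label{eq:S}
S(q)-S(p)=\int\rho_\omega(q)\,d\omega+\sum_{e\in E}f_e(p_e-q_e).
\end{equation}
Multiply by $\theta$, substitute $\theta f_e=b_e\psi_e'(p_e)$, and add $\sum_eb_e(\psi_e(q_e)-\psi_e(p_e))$.

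(ii) Let $b_e>0$. If $q$ also minimizes $F_b$, then $D_e(q_e,p_e)=0$ by (i). So $\psi_e$ is affine between $p_e$ and $q_e$, and (A) forces $\psi_e(q_e)=\psi_e(p_e)$. On the interval of prices that a flow can induce on $e$, the function $\psi_e$ is strictly increasing. Hence the Wardrop price $p_e$ is unique.

The function $F_b(q)$ is jointly continuous and $\mathcal B$ is compact. If $b'\to b$, every limit point of $p(b')$ therefore minimizes $F_b$. It follows that $\psi_e(p_e(b'))\to\psi_e(p_e(b))$, and thus $p_e(b')\to p_e(b)$. Finally, if $b'$ arises from $b$ by adding $s\in\R$ to $b_e$, then minimality gives
\[s\,\psi_e(p_e(b'))\le U(b')-U(b)\le s\,\psi_e(p_e(b)).\]
Together with continuity, this proves the formula for the derivative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
The function $\psi_e(p_e(b))$ is bounded, and it is continuous where $b_e>0$. Since $b_{i,e}\le b_e$, the profits~\eqref{eq:profit} are continuous everywhere. Strategies that cost more than $V$ are dominated by not investing, so we may restrict the providers to compact strategy sets. A game with compact metric strategy sets and continuous payoffs has a mixed equilibrium~\cite{Gli}.

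Let $f$ be the flow that arises if all users take a cheapest option at the prices $\kappa$, and invest $b_e=\theta f_e/\psi_e'(\kappa_e)$. Every usable edge then has price $\kappa_e$. So the users are in a Wardrop equilibrium, all profits vanish, and $SW(b)=S_1$. Conversely, for any $b$, inequality~\eqref{eq:edge} and identity~\eqref{eq:S} with $q=\kappa$ give
\[SW(b)\le S(p)+\theta\sum_ef_e(p_e-\kappa_e)\le S(p)+\theta\big(S_1-S(p)\big)\le\theta S_1 .\qedhere\]
\end{proof}

\section*{Efficiency of Equilibria}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Write $\psi(q)=(\psi_e(q_e))_{e\in E}$, and let $m=\Ex[\psi(p)]-\psi(\kappa)$ be the vector of expected margins. Then $y^0\cdot m=\Pi(y^0)\ge0$. For $t\in(0,1]$, define
\[G(t)=\inf\Big\{\Ex[F_o(q)]\;:\;q=q(o)\in\mathcal B\text{ measurable},\ \ \Ex[\psi(q)]\le\psi(\kappa)+tm\Big\}.\]
The choice $q=p$ shows that $G(1)\le\Ex[F_o(p)]$.

Let $t<1$. Then $\psi(\kappa)+tm=(1-t)\psi(\kappa)+t\,\Ex[\psi(p)]$ is strictly positive, so $q=0$ satisfies all constraints strictly. We use the Lagrange duality theorem~\cite[Section~8.6]{Lue}: if a convex function has a finite infimum on a convex set under finitely many convex inequality constraints, and some point satisfies these strictly, then the infimum equals the maximum of the Lagrangian dual, and this maximum is attained. For a multiplier $y\in\R_+^E$, the Lagrangian is $\Ex[F_{o+y}(q)]-y\cdot(\psi(\kappa)+tm)$. By Proposition~\ref{prop:pot}, it is minimized by $q=p(o+y)$. Hence
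\begin{equation}\label{eq:dual}
G(t)=\max_{y\in\R_+^E}\Big\{\Ex[U(o+y)]-y\cdot\big(\psi(\kappa)+tm\big)\Big\}.
\end{equation}

Let $y^t$ be a maximizer, which we view as a strategy. Suppose that $y^t_e>0$. By Proposition~\ref{prop:pot}(ii), $U$ has a bounded derivative in coordinate $e$ near $o+y^t$, so we may differentiate under the expectation. The first-order condition reads $\Ex[\psi_e(p_e(o+y^t))]-\psi_e(\kappa_e)=tm_e$. Consequently,
\[t\,(y^t\cdot m)=\Pi(y^t)\le\bar\pi .\]
For $s\in[t,1]$, weak duality with the multiplier $y^t$ now gives
\[G(s)\ge G(t)-(s-t)\,(y^t\cdot m)\ge G(t)-\Big(\frac st-1\Big)\bar\pi .\]
We apply this along a geometric sequence of $L$ steps from $t$ to $1$, and obtain $G(t)\le G(1)+L(t^{-1/L}-1)\bar\pi$. Letting $L\to\infty$ yields
\[G(t)\le\Ex[F_o(p)]+\bar\pi\ln(1/t).\]

Now fix $t=(\eta/H)^\gamma$, and let $q$ be feasible with $\Ex[F_o(q)]\le G(t)+\delta$. This proves the second inequality of the lemma. The first one holds because
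\[y^0\cdot\Ex[\psi(q)-\psi(p)]\le(t-1)\,(y^0\cdot m)\le0 .\]
It remains to bound $\Ex[q]$. Let $\chi_e(s)=\psi_e(\kappa_e+s)-\psi_e(\kappa_e)$. Integrating (C) gives $\chi_e(\lambda s)\le\lambda^\gamma\chi_e(s)$ for $\lambda\ge1$. Since $p_e\le H\kappa_e$, we have $tm_e\le t\chi_e(H\kappa_e)\le\chi_e(\eta\kappa_e)$. By Jensen's inequality,
\[\psi_e(\Ex[q_e])\le\Ex[\psi_e(q_e)]\le\psi_e(\kappa_e)+tm_e\le\psi_e\big((1+\eta)\kappa_e\big).\]
As $\psi_e$ is strictly increasing on $[\kappa_e,\infty)$, we conclude that $\Ex[q_e]\le(1+\eta)\kappa_e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:users}]
Let $K=K_d(\varepsilon)$ and $\Delta_e=(p_e-(1+\varepsilon)q_e)_+$. We first show that every edge satisfies
\begin{equation}\label{eq:peredge}
\theta f_e\Delta_e\le K\,b_eD_e(q_e,p_e).
\end{equation}
This is clear if $\Delta_e=0$. Otherwise $q_e=xp_e$ for some $x\in[0,1)$, and (B) gives
\[D_e(q_e,p_e)=p_e\int_x^1\big(\psi_e'(p_e)-\psi_e'(sp_e)\big)\,ds\ge p_e\,\psi_e'(p_e)\,h_d(x).\]
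Since $b_e\psi_e'(p_e)=\theta f_e$ and $Kh_d(x)\ge1-(1+\varepsilon)x$, inequality~\eqref{eq:peredge} follows.

A user who buys $P$ has $k_\omega(p)=p(P)$ and $k_\omega(q)=q(P)-\rho_\omega(q)$. Hence
\[\big(k_\omega(p)-(1+\varepsilon)k_\omega(q)\big)_+\le(1+\varepsilon)\rho_\omega(q)+\sum_{e\in P}\Delta_e .\]
For a user who abstains, the same bound holds with an empty sum, because $k_\omega(p)=k_\omega(q)+\rho_\omega(q)$. By~\eqref{eq:K}, $1+\varepsilon\le K$. So the integral over all users is at most
\[K\int\rho_\omega(q)\,d\omega+\sum_ef_e\Delta_e\le\frac K\theta\Big(\theta\int\rho_\omega(q)\,d\omega+\sum_eb_eD_e(q_e,p_e)\Big).\]
Proposition~\ref{prop:pot}(i) completes the proof.
\end{proof}

\section*{Matching Lower Bounds}

\begin{proof}[Proof of Lemma~\ref{lem:example}]
Under $b^*$, route every local class on its edge, class $0$ on the direct path, and each class $j\ge1$ on its segments. The edges of the direct path then have price $1+1/n$, and all other usable edges have price $1$. Every usable route costs exactly the reservation value of its class. So this is a Wardrop equilibrium, and the users have no surplus. Profit is only made on the direct path, where each provider earns
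\[nQ\cdot\frac{\mu_0}{n\zeta_0}\big(\zeta_0^{d+1}-1\big)=\pi^* .\]
Thus $SW(b^*)=n\pi^*$.

Now let provider $i$ switch to an arbitrary strategy, and consider a resulting Wardrop equilibrium. We bound her profit on the different parts of the graph.

\medskip\noindent\emph{Step 1: pinned edges.}
On a pinned edge, the other providers have bandwidth $(n-1)B\ge B$. If its price exceeded $1$, its local users would abstain and the flow would be at most $B$, a contradiction. So $p_e\le1$. If $p_e<1$, all $nB$ local users are present. Then $b_e>nB$ and $b_{i,e}>B$, and provider $i$ earns $b_{i,e}(p_e^\theta-1)\le-B(1-p_e)$. If $p_e=1$, she earns nothing. Her total profit on pinned edges is therefore at most $-B\tau$, where
\[\tau=\sum_{e\text{ pinned}}(1-p_e).\]
Let $z$ be the price of the central edge if it carries flow, and $z=0$ otherwise. Put $\bar z=(z-\tau)_+$. Let $f_0$ be the flow of class $0$ on the central edge, and $f_1$ the total flow of the classes $j\ge1$ on it. Since $f_0+f_1\le B$, the revenue of this edge is at most $\bar z(f_0+f_1)+B\tau$. So the pinned edges and the central edge together give her at most $\bar zf_0+\bar zf_1$.

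\medskip\noindent\emph{Step 2: segments.}
On a segment of class $j$ that belongs to another provider, the bandwidth is at least $\mu_j$ and the flow is at most $\mu_j$. All prices are at most $1$, so she makes no positive profit there. On her own segment, if she has one, she owns all the bandwidth. If it carries flow, its total price is at most that of the bypass, and thus at most its number of edges. By~\eqref{eq:edge}, her profit is not positive. This also holds if it carries no flow.

\medskip\noindent\emph{Step 3: the classes $j\ge1$.}
We show that $\bar zf_1\le(1-1/r)\pi^*$. Assume that $\bar z>0$, and let a fraction $\sigma_j>0$ of class $j$ take the central route. This route costs at least $gj+\bar z$. At least $r-1$ segments of class $j$ belong to other providers, and each of them costs at most $aj(1-\sigma_j)^d$. The remaining stage can be crossed on its bypass for at most $aj$. The Wardrop condition gives
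\[gj+\bar z\le aj+(r-1)aj(1-\sigma_j)^d .\]
This implies $\sigma_j\le\varphi(\bar z/j)$, where
\[\varphi(s)=\bigg(1-\Big(x+\frac{s}{(r-1)a}\Big)^{1/d}\bigg)_+ .\]
The same bound is trivial if $\sigma_j=0$. Since $\varphi$ is non-increasing,
\[\bar zf_1\le\sum_{j=1}^J\Big(\frac{\bar z}{j}-\frac{\bar z}{j+1}\Big)\varphi\Big(\frac{\bar z}j\Big)\le\int_0^\infty\varphi(s)\,ds=(r-1)a\,h_d(x)=\Big(1-\frac1r\Big)\pi^* .\]

\medskip\noindent\emph{Step 4: class $0$.}
The other providers have bandwidth $c=(1-1/n)\mu_0/\zeta_0$ on each edge of the direct path. This path carries some flow $f>0$, since otherwise it would be free while the users of class $0$ have positive cost. Let $nQ\zeta^d$ be its total price. This is at most $R_0$, so $\zeta\le\zeta_0$. Each of its edges has bandwidth $fp_e^{-1/d}\ge c$, and one of them has price at least $\zeta^d$. Hence $f\ge c\zeta$.

On an edge of the direct path, provider $i$ earns
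\[\big(fp_e^{-1/d}-c\big)\big(p_e^\theta-1\big)=fp_e-fp_e^{-1/d}-cp_e^\theta+c,\]
which is concave in $p_e$. By Jensen's inequality, her profit on the whole path is at most $nQ(f-c\zeta)(\zeta^d-\zeta^{-1})$. Let $A$ be her profit on the direct path plus $\bar zf_0$. If $f_0>0$, the Wardrop condition gives $nQ+z-\tau\le nQ\zeta^d$, and so $\bar z\le nQ(\zeta^d-1)_+$. Consequently $A\le0$ if $\zeta\le1$. If $\zeta>1$, then $f+f_0\le\mu_0$ implies
\[A\le\Gamma(\zeta):=nQ(\mu_0-c\zeta)\big(\zeta^d-\zeta^{-1}\big).\]

By Steps 1 and 2, her total profit is at most $A+\bar zf_1$. If $\zeta\le1$, this is at most $\pi^*$ by Step 3. So let $1<\zeta\le\zeta_0$. We distinguish two cases.

\medskip\noindent\emph{Case 1: $f_1=0$.}
On $(1,\zeta_0]$ we have $c\zeta\le(1-1/n)\mu_0$ and $\xi:=\zeta^{d+1}\le(1+1/n)^2$. Thus
\[\frac{\zeta\,\Gamma'(\zeta)}{\Gamma(\zeta)}=\frac{d\xi+1}{\xi-1}-\frac{c\zeta}{\mu_0-c\zeta}\ge\frac{(n+1)^2+n^2}{2n+1}-(n-1)>0 .\]
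So $\Gamma$ is increasing, and her profit is at most $\Gamma(\zeta_0)=\pi^*$.

\medskip\noindent\emph{Case 2: $f_1>0$.}
Then $z\le R_J=Z$. The direct path is used, so it costs no more than the central route of class $0$, and $nQ(\zeta^d-1)\le Z$. Moreover, $\zeta^d-\zeta^{-1}\le2(\zeta^d-1)$, and $\zeta_0\le1+1/n$ gives $\mu_0-c\le2\mu_0/n$. Hence
\[A\le\Gamma(\zeta)\le\frac{4Z\mu_0}{n}=\frac{\mu_0Q}{rn}\le\frac{\pi^*}{r}.\]
By Step 3, her profit is again at most $\pi^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cce}]
Let $L$ be a large integer. There is an edge $e_0$ of cost $1$, and an edge $e_{s,i}$ of cost $3$ for every $s\in\{1,\dots,L\}$ and $i\in N$. Class $1$ has mass $1$ and reservation value $3$, and every single edge is a feasible bundle for it. Class $2$ has mass $6$, reservation value $3n$, and the bundles $P_s=\{e_{s,i}:i\in N\}$. The game has range $H=3n$, and $S_2=1$.

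Draw $s$ uniformly at random. Provider $i$ invests $6$ in $e_{s,i}$ and $\beta$ in $e_0$, where $0<\beta\le1/(3n)$. Then class $2$ uses $P_s$, a mass $3^{1/d}n\beta$ of class $1$ uses $e_0$, the remaining users abstain, and every usable edge has price $3$. The users have no surplus, and each provider earns $\beta(3^\theta-1)>0$. We fix $\beta$ so small that the welfare is at most $\delta$.

Let provider $i$ deviate to a fixed strategy $y$. We may assume that it costs at most $V=18n+3$. We bound her profit in three parts.
\begin{itemize}
\item On the bundles $P_{s'}$ with $s'\ne s$, she owns all the bandwidth. No user of these edges pays more than the cost $\kappa(P)$ of its bundle, so her profit is not positive by~\eqref{eq:edge}.
\item On $P_s$, her revenue is at most $H^\theta\sum_{e\in P_s}\kappa_ey_e$, whose expectation is at most $H^\theta V/L$.
\item On $e_0$, her profit is at most $3$, and it is positive only if $e_0$ is used at a price above $1$. In that case the edges $e_{s,j}$ with $j\ne i$ also have price above $1$, and so carry flow above $6\cdot3^{-1/d}\ge2$. Hence class $2$ sends more than one unit over $P_s$. As the price of $e_{s,i}$ is at most $3n$, this requires $y_{e_{s,i}}\ge1/n$, which holds for at most $nV$ values of $s$.
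\end{itemize}
Her expected profit is thus at most $(H^\theta+3n)V/L$. For large $L$, this is less than $\beta(3^\theta-1)$.
\end{proof}

\end{document}
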